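\documentclass[pre,onecolumn,amsfonts,amssymb,eqsecnum]{revtex4-1}
\usepackage{amsmath}
\allowdisplaybreaks

\begin{document}

\title{Extinction times of multi-step population models across the weak and strong Allee regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean time to extinction (MTE) of an isolated population whose births and deaths occur in groups of any bounded size. For every $\ell\geq1$ we construct a single-step birth-and-death process that has the same MTE up to a relative error $O(N^{-\ell})$, where $N$ is the population scale. We prove that the error is uniform in the initial state and in the rate constants, whatever the number and nature of the fixed points. For populations with Allee effect this yields a complete asymptotic expansion that remains valid at the boundary $R_0=1$ between the weak and the strong effect, where the known Wentzel-Kramers-Brillouin (WKB) formulas fail. Its leading term combines the two WKB formulas with an error function and has relative error $O(1/N)$ on both sides of the boundary and on it. At $R_0=1$ the MTE is asymptotically one half of the strong-Allee formula.
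\end{abstract}

\maketitle

\section{Introduction}

A population has an Allee effect if its per capita growth rate rises with density when the density is low, for instance because mates become easier to find \cite{Cou08,De89}. Let $R_0$ be the mean number of offspring of an individual in a very sparse population. For $R_0<1$ the effect is strong, and the population declines below a critical density. For $R_0>1$ it is weak, and no such density exists. In either case, random births and deaths eventually destroy an isolated population, and the mean time to extinction (MTE) measures how long it persists.

If the population changes by one individual at a time, the MTE is a known double sum \cite{Ga90}. No such formula is available when both gains and losses can involve several individuals, and the Fokker-Planck approximation is in general wrong by a factor that is exponential in the population scale $N$ \cite{DoSaSa05}. The main tool is then the Wentzel-Kramers-Brillouin (WKB) approximation \cite{Dyk94,Ke07,Me08}. Escudero and Kamenev \cite{EsKa09} and Assaf and Meerson \cite{AsMe10} used it to obtain the MTE of multi-step processes, including the prefactor. Their derivations match formal local solutions, require nondegenerate fixed points, and lead to different formulas for $R_0<1$ and $R_0>1$.

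M\'endez \textit{et al.}\ \cite{Me19} applied these formulas to two single-step models with Allee effect. They found that the formulas require $|R_0-1|\gg N^{-1/2}$, and they studied $R_0=1$ by evaluating the exact sum numerically and by simulation. Error bounds have been proved for single-step processes started from the quasi-stationary distribution. Chazottes, Collet, and M\'el\'eard \cite{CCM16} treated logistic-type models. Hou, Yan, and Zhou \cite{HYZ26} recently treated the strong Allee effect and obtained a relative error $O(N^{-1/2}\ln^3N)$. Both works keep $R_0$ away from $1$. The threshold analyzed in Ref.~\cite{DoSaSa05} is that of logistic-type models, which have no long-lived state at $R_0=1$.

In this paper we remove the restrictions to single steps, to nondegenerate fixed points, and to leading order. We construct an effective single-step process whose MTE agrees with that of a given multi-step process to any prescribed order in $1/N$, uniformly through all bifurcations. From it we derive one expansion that covers the weak effect, the strong effect, and the boundary between them. To our knowledge neither result has been obtained before.

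The method draws on three earlier ideas. Replacing a master equation by a simpler process with the correct large fluctuations goes back to H\"anggi \textit{et al.}\ \cite{Ha84}, who used a diffusion. Approximately harmonic test functions are a standard tool for Markov chains \cite{MPW,DKW}. The uniform evaluation of an integral whose peak crosses an endpoint is due to Bleistein \cite{Bl66}.

Section~\ref{sec:models} defines the models. Section~\ref{sec:eff} constructs the effective process, and Sec.~\ref{sec:valid} proves the error bounds. We derive the uniform expansion in Sec.~\ref{sec:mte} and specialize it to $R_0=1$ in Sec.~\ref{sec:thresh}. Section~\ref{sec:concl} contains the conclusions.

\section{Stochastic models with Allee effect}\label{sec:models}

\subsection{General class}

The population size $X_t$ jumps from $n\geq1$ to $n+r$ at rate $W(n,r)=nv_r(n)$, where $1\leq|r|\leq J$ and $J$ is fixed. The state $0$ is absorbing, and $v_r(n)=0$ if $n+r<0$. We denote the extinction time by $T$ and the MTE from $m$ individuals by $\tau(m)=\mathbb E_mT$. We write
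\[
h=1/N,\qquad q=n/N,
\]
and assume that there are constants $0<Q<Q'$ and $B\geq1$ with the following properties.
\begin{itemize}
\item[(A)] For $1\leq n\leq Q'N$ we have $v_r(n)=\nu_r(q,h)$, where $\nu_r$ is $C^\infty$ in a neighborhood of $[0,Q']\times\{0\}$.
\item[(B)] Both $\sum_{r>0}\nu_r(q,0)$ and $\sum_{r<0}\nu_r(q,0)$ are positive on $[0,Q']$.
\item[(C)] For $n\geq QN$ we have $\sum_rrv_r(n)\leq-B^{-1}[1+\sum_rv_r(n)]$.
\end{itemize}
Condition (C) expresses overcrowding. The mean-field equation is $\dot q=q\,\omega(q)$, and we define
\begin{equation}
\omega(q)=\sum_rr\,\nu_r(q,0),\qquad D(q)=\frac12\sum_rr^2\nu_r(q,0).
\end{equation}
Nothing is assumed about the zeros of $\omega$ until Sec.~\ref{sec:mte}.

The rates may depend on parameters that range over a compact set, with the $\nu_r$ jointly smooth and $Q$, $Q'$, $B$ fixed. Throughout, $N$ is sufficiently large. The letter $C$ and the symbol $O$ denote constants that depend only on this family of rates and on the order $\ell$ of the approximation.

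\subsection{Two examples}

The individual-based model (IBM) of Ref.~\cite{Me19} consists of the reactions
\begin{equation}\label{ibm}
\text X\xrightarrow{\mu}(1+b)\text X,\qquad
2\text X\xrightarrow{\lambda}(2+a)\text X,\qquad
\text X\xrightarrow{\gamma}\emptyset,\qquad
3\text X\xrightarrow{\beta}(3-c)\text X,
\end{equation}
with $c\leq3$. Its MTE was computed there for $a=b=c=1$. Put $\lambda=2\Lambda/N$ and $\beta=6\Xi/N^2$. The per capita rates of the four reactions are then $\mu$, $\Lambda(q-h)$, $\gamma$, and $\Xi(q-h)(q-2h)$, so that
\begin{equation}
\omega(q)=b\mu-\gamma+a\Lambda q-c\Xi q^2,\qquad R_0=b\mu/\gamma .
\end{equation}
Conditions (A)--(C) hold for all $a,b,c$ if $\mu,\gamma,\Xi>0$ and $\Lambda\geq0$, with $B=2$ and $Q$ large.

The mating-shortage model \cite{De89,Me19} has
\begin{equation}\label{mating}
v_1=\bar r,\qquad v_{-1}=\frac{\bar rn}{K}+\frac{\sigma\theta}{\theta+n},\qquad R_0=\frac{\bar r}{\sigma}.
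\end{equation}
It satisfies (A)--(C) when $K$ and $\theta$ are proportional to $N$.

\section{Effective single-step process}\label{sec:eff}

Fix an integer $\ell\geq1$ and put $L=\lfloor(Q+Q')N/2\rfloor$. The construction involves only $n\leq L+O(1)$. We call a quantity \textit{smooth} if it is a $C^\infty$ function of $(q,h)$ and the parameters near $[0,Q']\times\{0\}$. It is \textit{of order $h^l$} if it equals $h^l$ times a smooth quantity. A shift $n\to n+j$ changes a quantity of order $h^l$ by one of order $h^{l+1}$.

\subsection{Backward operator}

In terms of the increments $\alpha(k)=u(k)-u(k-1)$ of a function $u$, the backward operator is
\begin{equation}\label{gen}
\mathcal Lu(n)=\sum_rW(n,r)[u(n+r)-u(n)]=n\sum_kf_k(n)\,\alpha(n+k),
\end{equation}
where
\begin{equation}
f_k=\sum_{r\geq k}v_r\quad(k\geq1),\qquad f_k=-\sum_{r<k}v_r\quad(k\leq0).
\end{equation}
Note that $f_k(n)=0$ if $n+k\leq0$. We associate with Eq.~(\ref{gen}) the function
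\begin{equation}
F(p)=\sum_kf_ke^{kp}=\frac{\sum_rv_r(e^{rp}-1)}{1-e^{-p}} .
\end{equation}
The numerator is the WKB Hamiltonian per individual. Its two real roots collide at each nonzero fixed point, which is why the WKB modes must be matched there. The function $F$ has no such degeneracy. Indeed $kf_k\geq0$, and (B) gives $f_1\geq1/C$ and $f_0\leq-1/C$. Hence $F$ increases from negative to positive values, with derivative $F_p>0$. It has exactly one real root $p_a$, which is simple and therefore smooth. We put $z=e^{p_a}$.

\subsection{Ratio of the rates}

For a smooth $P$ let
\begin{equation}
\Pi_k(n)=\exp\sum_{j=0}^{k-1}P(n+j)\quad(k\geq0),\qquad
\Pi_k(n)=\exp\Big[-\sum_{j=k}^{-1}P(n+j)\Big]\quad(k<0),
\end{equation}
and $\mathcal R[P]=\sum_kf_k\Pi_k$. We define
\begin{equation}\label{Prec}
P_0=p_a,\qquad P_{l+1}=P_l-\mathcal R[P_l]/F_p(p_a),
\end{equation}
and from now on take $P=P_\ell$. Finally, let
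\begin{equation}
g(1)=1,\qquad g(n+1)=e^{P(n)}g(n).
\end{equation}
Then $g(n+k)/g(n)=\Pi_k(n)$.

\subsection{Death rate}

Dividing out the root of $F$ gives
\begin{equation}\label{kappa}
\kappa(n,t)=\frac{zF(\ln t)}{t-z}=\sum_{|j|<J}\kappa_j(n)t^j,\qquad
\kappa_j=\begin{cases}\sum_{k>j}f_kz^{k-j},&j\geq0,\\[2pt] \sum_{k\leq j}|f_k|z^{k-j},&j<0.\end{cases}
\end{equation}
The coefficients follow by writing $F(\ln t)=\sum_kf_k(t^k-z^k)$. They are nonnegative, $\kappa_0\geq1/C$, and $\kappa_j(n)=0$ if $n+j\leq0$. Let $\tilde\kappa_j$ be given by the same sums with $z^{k-j}$ replaced by $\Pi_k/\Pi_j$. These have the same three properties, and $\tilde\kappa_j-\kappa_j$ is of order $h$.

We seek a sequence $\psi$ such that
\begin{equation}\label{target}
n\sum_j\tilde\kappa_j(n)\,\psi(n+j)=1+O(h^\ell),\qquad \frac1{Cn}\leq\psi(n)\leq\frac Cn,
\end{equation}
for all $n\geq1$ in our range. For $\ell=1$ we take
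\begin{equation}\label{psi1}
\psi(n)=\psi_1(n)=\int_0^1\frac{t^{n-1}}{\kappa(n,t)}\,dt .
\end{equation}
For $\ell\geq2$ we iterate
\begin{equation}\label{chirec}
\chi_0=0,\qquad \chi_{l+1}=\chi_l+\frac{\mathcal E[\chi_l]}{\kappa},\qquad
\mathcal E[\chi](n,t)=1-\sum_j\tilde\kappa_j(n)t^j\chi(n+j,t),
\end{equation}
and put $\psi(n)=\int_0^1t^{n-1}\chi_\ell(n,t)\,dt$ for $n>n_0$. Here $n_0$ is an integer independent of $N$, specified in Sec.~\ref{sec:resid}. The values $\psi(1),\dots,\psi(n_0)$ are fixed by requiring that the first relation in (\ref{target}) hold without error for $n\leq n_0$.

\subsection{MTE of the effective process}

The effective process lives on $\{0,\dots,L\}$ and has the single-step rates
\begin{equation}\label{effrates}
\hat W_-(n)=\frac1{\psi(n)},\qquad \hat W_+(n)=\frac{e^{-P(n)}}{\psi(n)}\quad(n<L),\qquad \hat W_+(L)=0 .
\end{equation}
Let $\hat T$ be its extinction time. The usual recursion \cite{Ga90} gives its MTE,
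\begin{equation}\label{tauhat}
\hat\tau(m)=\sum_{k=1}^m\sum_{i=k}^L\frac{g(k)}{g(i)}\,\psi(i).
\end{equation}

\medskip\noindent\textbf{Result 1.} \textit{Assume (A)--(C) and fix $\ell\geq1$. Uniformly in the parameters, in $1\leq m\leq QN$, and in $s>0$,}
\begin{align}
\tau(m)&=\hat\tau(m)\,[1+O(N^{-\ell})],\label{main}\\
\big|\mathbb E_me^{-sT}-\mathbb E_me^{-s\hat T}\big|&\leq C\,(N^{-\ell}+s\ln N).\label{laplace}
\end{align}

Equation~(\ref{main}) holds whether extinction is fast or slow, and at fixed points of any multiplicity. By Eq.~(\ref{laplace}), $T$ and $\hat T$ also have the same limit laws on every time scale much longer than $\ln N$.

Two cases provide checks. For a single-step process, $\kappa=v_{-1}$ and $e^P=v_{-1}/v_1$, so Eq.~(\ref{effrates}) returns the original rates. For a subcritical branching process the $v_r$ are constant, and Eq.~(\ref{tauhat}) with $L=\infty$ sums to the classical exact value $\int_0^1(1-t^m)\,dt/\sum_rv_r(t^{r+1}-t)$.

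\section{Validity of the reduction}\label{sec:valid}

\subsection{Residuals}\label{sec:resid}

We first show that $\mathcal R[P_l]$ is of order $h^{l+1}$. For $l=0$ this holds because $\Pi_k-z^k$ is of order $h$ and $F(p_a)=0$. Suppose it holds for $l$. Then $\delta P=P_{l+1}-P_l$ is of order $h^{l+1}$. Adding it to $P_l$ changes $\Pi_k$ by $kz^k\delta P(n)$, up to terms of order $h^{l+2}$. It therefore changes $\mathcal R$ by $F_p(p_a)\delta P=-\mathcal R[P_l]$, up to terms of the same order. This completes the induction, and so
\begin{equation}\label{gres}
\sum_kf_k(n)\frac{g(n+k)}{g(n)}=O(h^{\ell+1}).
\end{equation}

Next we prove Eq.~(\ref{target}) for $\ell=1$. The bounds on $\psi_1$ follow from $1/C\leq\kappa(n,t)\leq Ct^{1-J}$ for $0<t\leq1$. Summing over $j$ with $n+j\geq1$, we have
\begin{equation}
\sum_j\kappa_j(n)\psi_1(n+j)-\frac1n
=\sum_j\kappa_j(n)\int_0^1t^{n+j-1}\,\frac{\kappa(n,t)-\kappa(n+j,t)}{\kappa(n,t)\,\kappa(n+j,t)}\,dt .
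\end{equation}
Let $n'=\max(n,n+j)$. The coefficients of the two functions in the numerator differ by $O(h)$, and neither contains a power $t^l$ with $l\leq-n'$. The numerator is therefore $O(h\,t^{1-\min(J,n')})$. For $j\leq0$ we use $\kappa_j(n)t^j\leq\kappa(n,t)$, and for $j>0$ we use $\kappa_j\leq C$. In both cases the $j$th term is at most
\[
Ch\int_0^1t^{\max(n'-J,0)}dt=O(h/n).
\]
Replacing $\kappa_j$ by $\tilde\kappa_j$ costs another $O(h/n)$. Thus $\psi_1$ satisfies Eq.~(\ref{target}) with error $O(h)$.

Now let $\ell\geq2$. Consider functions $x(n,t)$ defined for $0<t\leq1$ and for all $n$ above some fixed integer. We say that $x$ is \textit{of class $l$} if, for every $i\geq0$, its $i$th difference in $n$ satisfies $|\Delta^ix|\leq C_ih^{l+i}t^{-M_i}$ with some constants $C_i,M_i$. Classes add under multiplication, and $x(n+j,t)-x(n,t)$ is of class $l+1$. The function $\kappa$ is of class $0$. So is $1/\kappa$, by induction on $i$, because $\kappa\geq1/C$ and $\Delta(1/\kappa)=-\Delta\kappa/[\kappa(n,t)\kappa(n+1,t)]$.

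With $x=\mathcal E[\chi_l]/\kappa$, Eq.~(\ref{chirec}) gives
\begin{equation}
\mathcal E[\chi_{l+1}]=\sum_j\kappa_jt^j\,[x(n,t)-x(n+j,t)]+\sum_j(\kappa_j-\tilde\kappa_j)\,t^jx(n+j,t).
\end{equation}
Starting from $\mathcal E[\chi_0]=1$, it follows that $\mathcal E[\chi_l]$ is of class $l$. Hence there is an integer $M$ such that, for $n>\ell J$,
\[
\mathcal E[\chi_\ell]=O(h^\ell t^{-M}),\qquad \chi_\ell-1/\kappa=O(ht^{-M}).
\]

Put $n_1=M+\ell J+1$. Define $\psi^*(n)=\int_0^1t^{n-1}\chi_\ell\,dt$ for $n\geq n_1$, and $\psi^*(n)=\psi_1(n)$ for $n<n_1$. Then $\psi^*=\psi_1[1+O(h)]$. The residual
\[
\rho(n)=\sum_j\tilde\kappa_j(n)\psi^*(n+j)-\frac1n
\]
is therefore $O(h)$ for $n<n_1+J$. For $n\geq n_1+J$ it equals $-\int_0^1t^{n-1}\mathcal E[\chi_\ell]\,dt=O(h^\ell/n)$.

We choose $n_0=n_1+(\ell+2)J$. The correction $\psi-\psi^*$ is supported on $n\leq n_0$, where it solves $(\mathsf U+\mathsf V)(\psi-\psi^*)=-\rho$. The matrix $\mathsf U$ contains the $\tilde\kappa_j$ with $j\geq0$. It is upper triangular and of fixed size, with diagonal entries at least $1/C$, so its inverse is bounded. The matrix $\mathsf V$ contains the $\tilde\kappa_j$ with $j<0$. These are smooth and vanish at $n=1$, so $\mathsf V=O(h)$. Consequently
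\begin{equation}
\psi-\psi^*=-\sum_{i\geq0}(-\mathsf U^{-1}\mathsf V)^i\,\mathsf U^{-1}\rho=O(h).
\end{equation}
The matrix $\mathsf U^{-1}$ does not extend the support of a vector to larger $n$. Each factor $\mathsf V$ extends it by less than $J$ and gains a factor $h$. Therefore $\psi-\psi^*=O(h^\ell)$ for $n>n_0-J$. These are the only corrected values that enter the equations with $n>n_0$. This proves Eq.~(\ref{target}).

\subsection{Upper and lower bounds for the MTE}

We now tilt $g$ so that the residual (\ref{gres}) has a definite sign. Let $g_\pm(n)=g(n)\exp(\pm C_*h^{\ell+1}n)$. Then
\begin{equation}
\sum_kf_k\frac{g_\pm(n+k)}{g_\pm(n)}=O(h^{\ell+1})+\sum_kf_k\Pi_k\big(e^{\pm C_*h^{\ell+1}k}-1\big),
\end{equation}
where the first term does not depend on $C_*$. Since $kf_k\geq0$, no term of the last sum has sign $\mp$. The term $k=1$ has modulus at least $C_*h^{\ell+1}/C$. We fix $C_*$ so large that the whole expression has sign $\pm$.

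For a function $y\geq0$ on $\{1,\dots,L\}$, extended by zero, define
\begin{equation}
\Theta(k)=\sum_{i=k}^L\frac{\psi(i)y(i)}{g(i)},\qquad Gy(m)=\sum_{k=1}^mg(k)\Theta(k).
\end{equation}
Thus $G$ is the Green operator of the effective process, and $Gy$ is constant for $m\geq L$. Define $\Theta_\pm$, $G_\pm$, and $\tilde\kappa_j^\pm$ in the same way from $g_\pm$. Since $L=O(N)$,
\begin{equation}\label{Gpm}
G_\pm y=[1+O(h^\ell)]\,Gy,\qquad \tilde\kappa^\pm_j=[1+O(h^{\ell+1})]\,\tilde\kappa_j .
\end{equation}
We insert the increments $g_\pm\Theta_\pm$ into Eq.~(\ref{gen}) and write each difference $\Theta_\pm(n+k)-\Theta_\pm(n)$ as a sum over the sites in between. This gives the exact identity
\begin{equation}\label{identity}
\frac1n\,\mathcal LG_\pm y(n)=\Theta_\pm(n)\sum_kf_kg_\pm(n+k)-\sum_j\tilde\kappa^\pm_j(n)\,\psi(n+j)\,y(n+j)
\end{equation}
for $1\leq n<L+J$. The first term has a known sign, and all weights in the second are nonnegative.

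Let $\langle y\rangle(n)$ be the average of $y(n+j)$ with weights proportional to $\tilde\kappa_j(n)\psi(n+j)$. For $n\geq L+J$, where $\mathcal LG_\pm y=0$, we set $\langle y\rangle=0$. Equations~(\ref{target}), (\ref{Gpm}), and (\ref{identity}) imply, for all $n\geq1$,
\begin{equation}\label{subsuper}
\mathcal LG_+y\geq-(1+Ch^\ell)\langle y\rangle,\qquad
\mathcal LG_-y\leq-(1-Ch^\ell)\langle y\rangle .
\end{equation}

To control large populations, let $w(n)=e^{\vartheta(n-L)}$ with $\vartheta=1/(BJ^2)$. Condition (C) and the inequality $e^x-1\leq x+x^2$ for $|x|\leq1$ give $\mathcal Lw\leq-n\vartheta w/B$ for $n\geq QN$. For $n\leq QN$, both $w$ and $\mathcal Lw$ are exponentially small. Hence
\begin{equation}\label{lyap}
\mathcal Lw\leq-1\quad(n>L-J),\qquad \mathcal Lw\leq Ce^{-N/C}\quad(n\geq1).
\end{equation}

Take $y=1$ on $\{1,\dots,L\}$, so that $Gy=\hat\tau$. Then $0\leq\langle y\rangle\leq1$, and $\langle y\rangle=1$ for $n\leq L-J$. The function $G_-y+w$ is nonnegative and tends to infinity. It satisfies $\mathcal L(G_-y+w)\leq-(1-Ch^\ell)$ for all $n\geq1$. Dynkin's formula, stopped on leaving a large finite set, shows that the process does not explode and that
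\begin{equation}
(1-Ch^\ell)\,\tau(m)\leq G_-y(m)+w(m).
\end{equation}
The function $G_+y$ is bounded, vanishes at $0$, and satisfies $\mathcal LG_+y\geq-(1+Ch^\ell)$. Dynkin's formula now gives
\begin{equation}
G_+y(m)\leq(1+Ch^\ell)\,\tau(m).
\end{equation}
Since $\hat\tau(m)\geq\psi(1)\geq1/C$, the term $w(m)$ is negligible for $m\leq QN$. Together with Eq.~(\ref{Gpm}), these two bounds prove Eq.~(\ref{main}).

\subsection{Distribution of the extinction time}\label{sec:dist}

Now take $y(n)=\mathbb E_ne^{-s\hat T}$ for $1\leq n\leq L$, and let $U=sGy$. The backward equation of the effective process gives $U=1-y$ on $\{1,\dots,L\}$. The increments $\alpha=sg\Theta$ of $U$ are nonnegative and sum to at most $1$. We set $\alpha=0$ outside $\{1,\dots,L\}$ and define
\begin{equation}
d(n)=\sum_{|j|<J}\alpha(n+j)\quad(n\leq L-J),\qquad d(n)=1\quad(n>L-J).
\end{equation}
Then $|\langle y\rangle-(1-U)|\leq d$. Equations~(\ref{Gpm}) and (\ref{subsuper}) yield
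\[
(s-\mathcal L)(sG_+y)\leq s(1+Ch^\ell+d),\qquad (s-\mathcal L)(sG_-y)\geq s(1-Ch^\ell-d).
\]
We apply the discounted Dynkin formula $u(m)=\mathbb E_m\int_0^Te^{-st}(s-\mathcal L)u(X_t)\,dt$ to $u=sG_\pm y$ and obtain
\begin{equation}\label{lap1}
\big|\mathbb E_me^{-sT}-y(m)\big|\leq Ch^\ell+s\,\mathbb E_m\int_0^Te^{-st}d(X_t)\,dt .
\end{equation}

Let $d^*(i)=\sum_{|j|<2J}\alpha(i+j)$ for $1\leq i\leq L$. Then $\langle d^*\rangle\geq d$ for $n\leq L-J$. By Eqs.~(\ref{subsuper}) and (\ref{lyap}), the nonnegative function $Y=2G_-d^*+w$ satisfies $(s-\mathcal L)Y\geq d-Ce^{-N/C}$. Dynkin's formula and Fatou's lemma bound the last term of Eq.~(\ref{lap1}) by $sY(m)+Ce^{-N/C}$.

It remains to estimate $Gd^*$. Put $k'=\max(k-2J,1)$. The function $\Theta$, formed with $y$, is nonincreasing, and neighboring values of $g$ have bounded ratios. Hence $d^*(i)\leq Csg(i)\Theta(k')$ for $i\geq k$, and
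\begin{equation}
Gd^*(m)\leq C\sum_{k=1}^m\alpha(k')\sum_{i=1}^L\psi(i)\leq C\ln N .
\end{equation}
This proves Eq.~(\ref{laplace}) and completes the proof of Result 1.

\section{MTE for the weak and strong Allee effect}\label{sec:mte}

In this section $p_a(q)$ and the derivatives of $F$ are evaluated at $h=0$. Since $F(0)=\omega$, the sign of $p_a$ is opposite to that of $\omega$. At a zero of $\omega$ we have $F_p=\kappa(n,1)=D$ and $p_a'=-\omega'/D$.

We assume that $p_a$ has two simple zeros $q_u<q_s$, with $0<q_s<Q$. It is negative between them and positive elsewhere on $[0,Q']$. The Allee effect is strong for $q_u>0$ and weak for $q_u<0$. In the weak case we assume that the rates and the root $p_a$, with $F_p>0$, continue smoothly down to $q_u$. The implicit function theorem provides this continuation near any threshold with $\omega(0)=0<\omega'(0)$. Subscripts $u$ and $s$ denote values at $q_u$ and $q_s$.

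Let $q_1=\max(q_u,0)+\eta$, where $\eta>0$ is small and fixed. We consider initial states with $q_1N\leq m\leq QN$.

\subsection{Factorization of the MTE}

Define
\begin{equation}\label{Sphi}
S(q)=\int_0^qp_a\,dq',\qquad
\phi(q)=\int_0^q\frac{F_h+\frac12p_a'F_{pp}}{F_p}\,dq',\qquad z_0=e^{p_a(0)},
\end{equation}
where $F_h$ is the derivative with respect to $h$ at fixed $q$ and $p$, and all derivatives are taken at $p=p_a$. Expanding Eq.~(\ref{gres}) to first order in $h$ gives $P=p_a+h(p_a'/2-\phi')+O(h^2)$. The Euler-Maclaurin formula for $\ln g(n)=\sum_{j=1}^{n-1}P(j)$ then yields
\begin{equation}\label{gA}
g(n)=A(q,h)\,e^{NS(q)}[1+O(h^\ell)],\qquad A(q,0)=z_0^{-1}e^{-\phi(q)},
\end{equation}
with $A$ smooth.

Each term of Eq.~(\ref{tauhat}) is thus $e^{N[S(kh)-S(ih)]}$ times a factor between $1/(CN)$ and $C$. For $0\leq q\leq q'\leq Q'$, the difference $S(q)-S(q')$ is maximal only at $q=\max(q_u,0)$, $q'=q_s$. Therefore, for $q_1N\leq m\leq L$,
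\begin{equation}\label{ZI}
\hat\tau(m)=ZI\,[1+O(e^{-N/C})],\qquad Z=\sum_{k\leq q_1N}g(k),\qquad I=\sum_{|ih-q_s|\leq\eta}\frac{\psi(i)}{g(i)} .
\end{equation}

Near $q_s$ and $t=1$ the function $\chi_\ell$ is smooth in $(q,h,t)$. Watson's lemma \cite{Olver} at $t=1$ shows that $N\psi$ has an expansion in powers of $h$ with smooth coefficients and leading term $1/[q\kappa(n,1)]$. The peak of the summand in $I$ has width $\sqrt N$, so the sum equals the corresponding integral to all orders. Laplace's method \cite{Olver} gives $I$ as $I_0$ times an asymptotic series $1+O(h)$ in integer powers of $h$, where
\begin{equation}\label{I0}
I_0=\frac{z_0}{q_s}\sqrt{\frac{2\pi}{ND_s|\omega_s'|}}\;e^{-NS(q_s)+\phi(q_s)} .
\end{equation}

\subsection{Uniform expansion}

The sum $Z$ is more delicate, because the peak of $g$ crosses the lower limit at $R_0=1$. We first convert it into an integral. There is a smooth $\tilde A$ such that
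\begin{equation}
\int_0^1\tilde A(q-xh,h)\,e^{N[S(q-xh)-S(q)]}\,dx=A(q,h)+O(h^\ell).
\end{equation}
Indeed, at $h=0$ the left side is $\tilde A$ multiplied by the positive smooth function $(1-e^{-p_a})/p_a$. The equation can therefore be solved order by order, starting from $\tilde A(q,0)=A(q,0)\,p_a/(1-e^{-p_a})$. Summing over $k$, we find
\begin{equation}\label{Zint}
Z=N\int_0^{q_1}\tilde A\,e^{NS}\,dq\;[1+O(h^\ell)].
\end{equation}

Following Bleistein \cite{Bl66}, we introduce the smooth increasing variable $\zeta$ by $S(q)=S(q_u)-\zeta^2/2$. Its value at $q=0$ is $\zeta_0=-\xi/\sqrt N$, where
\begin{equation}\label{xi}
\xi=\operatorname{sgn}(q_u)\sqrt{2NS(q_u)} .
\end{equation}
Let $\mathcal A_0(\zeta)=\tilde A\,dq/d\zeta$, which is smooth and positive. Define smooth functions recursively by $\mathcal A_j(\zeta)=\mathcal A_j(0)+\zeta\,\mathcal C_j(\zeta)$ and $\mathcal A_{j+1}=\mathcal C_j'$. Integration by parts gives
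\begin{equation}\label{parts}
\int_{\zeta_0}\mathcal A_je^{-N\zeta^2/2}d\zeta
=\mathcal A_j(0)\sqrt{\frac{2\pi}N}\,\Phi(\xi)+h\,\mathcal C_j(\zeta_0)e^{-\xi^2/2}+h\int_{\zeta_0}\mathcal A_{j+1}e^{-N\zeta^2/2}d\zeta,
\end{equation}
where $\Phi$ is the standard normal distribution function. We have omitted terms from the upper limit, whose relative size is $O(e^{-N/C})$.

Since $\mathcal A_0\geq1/C$, the integral left after $\ell$ steps is $O(h^\ell)$ relative to the original one, for either sign of $\xi$. Moreover, $|\xi|\leq C\sqrt N$ implies $e^{-\xi^2/2}\leq C\sqrt N\,\Phi(\xi)$. The coefficients can therefore be expanded in $h$ with the same relative error.

The leading coefficients follow from $dq/d\zeta=-\zeta/p_a$. At $h=0$,
\begin{equation}\label{coeffs}
\mathcal A_0(0)=\frac{e^{-\phi(q_u)}}{z_0}\sqrt{\frac{D_u}{\omega_u'}},\qquad
\mathcal C_0(\zeta_0)=\frac{\mathcal A_0(\zeta_0)-\mathcal A_0(0)}{\zeta_0}=\frac1{1-z_0}+\frac{\sqrt N}{\xi}\,\mathcal A_0(0).
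\end{equation}
We introduce the two times $\tau_W=I_0/(1-z_0)$ and $\tau_S=I_0\,\mathcal A_0(0)\sqrt{2\pi N}\,e^{\xi^2/2}$, that is,
\begin{align}
\tau_W&=\frac{z_0}{(1-z_0)\,q_s}\sqrt{\frac{2\pi}{ND_s|\omega_s'|}}\;e^{-NS(q_s)+\phi(q_s)},\label{tauW}\\
\tau_S&=\frac{2\pi}{q_s}\sqrt{\frac{D_u}{D_s\,\omega_u'|\omega_s'|}}\;e^{N[S(q_u)-S(q_s)]+\phi(q_s)-\phi(q_u)} .\label{tauS}
\end{align}
These are the weak and strong WKB formulas of Refs.~\cite{EsKa09,AsMe10} in a different notation. We use each of them on \textit{both} sides of the threshold, so $\tau_W$ is negative for $R_0<1$. Combining Eqs.~(\ref{main}) and (\ref{ZI})--(\ref{coeffs}), we obtain our second result.

\medskip\noindent\textbf{Result 2.} \textit{Under the assumptions of this section, for every $\ell\geq1$ and uniformly in the parameters and in $q_1N\leq m\leq QN$,}
\begin{equation}\label{allorders}
\tau(m)=\tau_S\left[\Phi(\xi)\sum_{j=0}^{\ell-1}\frac{\mathfrak a_j}{N^j}+\frac{e^{-\xi^2/2}}{\sqrt{2\pi N}}\sum_{j=0}^{\ell-1}\frac{\mathfrak b_j}{N^j}\right][1+O(N^{-\ell})].
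\end{equation}
\textit{The coefficients are independent of $N$ and are smooth functions of the parameters, also at $R_0=1$. The first ones are $\mathfrak a_0=1$ and $\mathfrak b_0=\mathcal C_0(\zeta_0)/\mathcal A_0(0)$. In particular,}
\begin{equation}\label{uniform}
\tau(m)=\left\{\tau_W+\tau_S\left[\Phi(\xi)+\frac{e^{-\xi^2/2}}{\sqrt{2\pi}\,\xi}\right]\right\}[1+O(N^{-1})].
\end{equation}

At $R_0=1$ the pole of $\tau_W$ cancels that of the last term, and Eq.~(\ref{uniform}) is understood by continuity. The formula has the same structure as the Lugannani-Rice approximation in statistics \cite{LR80}. For fixed $R_0<1$ it reduces to $\tau_S[1+O(1/N)]$, and for fixed $R_0>1$ to $\tau_W[1+O(1/N)]$. The latter statement needs no continuation to $q<0$, since it also follows from Watson's lemma applied to Eq.~(\ref{Zint}).

The extinction time is asymptotically exponential throughout this range. To see this, take $s=x/\hat\tau(m)$ with $x>0$ fixed, and use the function $y$ of Sec.~\ref{sec:dist}. Since $y\leq1$, its increments are bounded in modulus by those of $s\hat\tau$. Equation~(\ref{ZI}) then gives $y(i)=y(m)+o(1)$ for $i\geq q_1N$, and hence $1-y(m)=sGy(m)=xy(m)+o(1)$. By Eq.~(\ref{laplace}), $\mathbb E_me^{-xT/\tau(m)}\to1/(1+x)$.

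\subsection{Accuracy of the WKB formulas}

Let $N\to\infty$ at fixed $\xi$. Then $\xi\sim-\omega(0)\sqrt{N/[\omega'(0)D(0)]}$, and Eqs.~(\ref{coeffs}) and (\ref{allorders}) give
\begin{equation}\label{errors}
\frac{\tau_S}{\tau}\to\frac1{\Phi(\xi)},\qquad
\frac{\tau_W}{\tau}\to\frac{e^{-\xi^2/2}}{\sqrt{2\pi}\,|\xi|\,\Phi(\xi)}\quad(\xi<0).
\end{equation}
This replaces the criterion $|R_0-1|\sqrt N\gg1$ of Ref.~\cite{Me19} by the limiting error curves themselves. Each WKB formula overestimates the MTE on its own side of the threshold. For large $|\xi|$ the relative error decays like a Gaussian tail on the strong side, but only as $\xi^{-2}$ on the weak side.

As an example, take the IBM with $a=b=c=1$. As in Ref.~\cite{Me19}, choose $N=3\lambda/(2\beta)$, and put $\varepsilon=3\lambda^2/(8\beta\gamma)$ and $\delta^2=1+(R_0-1)/\varepsilon$. Then $q_u=1-\delta$, $q_s=1+\delta$, and
\begin{equation}
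p_a=\ln\frac{1+\varepsilon q^2}{R_0+2\varepsilon q},\qquad
\phi=2\ln(1+\varepsilon q^2)-\frac32\ln\Big(1+\frac{2\varepsilon q}{R_0}\Big).
\end{equation}
Equations~(\ref{tauW}) and (\ref{tauS}) become
\begin{equation}
\tau_W=\frac{R_0^{3/2}\,e^{-NS(q_s)}}{\gamma(R_0-1)(1+\delta)}\sqrt{\frac{\pi}{N\varepsilon\delta}},\qquad
\tau_S=\frac{\pi\,e^{N[S(q_u)-S(q_s)]}}{\gamma\varepsilon\delta(1+\delta)},
\end{equation}
in agreement with the two formulas found there. The root $p_a$ continues down to $q_u$ because $R_0+2\varepsilon q_u=1+\varepsilon q_u^2>0$. Hence Eq.~(\ref{uniform}) holds uniformly on every compact set with $R_0,\varepsilon,\delta,\gamma>0$.

\section{The boundary $R_0=1$}\label{sec:thresh}

At $R_0=1$ we have $q_u=\xi=0$, and Eq.~(\ref{allorders}) reads
\begin{equation}\label{half}
\tau=\frac{\tau_S}{2}\left[1+\mathfrak b_0\sqrt{\frac2{\pi N}}+O(N^{-1})\right],\qquad
\mathfrak b_0=\frac1{\sqrt{|p_a'|}}\left[\frac{p_a'}2-\phi'-\frac{p_a''}{3p_a'}\right]_{q=0}.
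\end{equation}
Here we have used $\mathfrak b_0=\mathcal A_0'(0)/\mathcal A_0(0)$ and $\zeta=\sqrt{|p_a'|}\,q\,[1+p_a''q/(6p_a')+O(q^2)]$. The factor $1/2$ arises because only half of the Gaussian peak of $g$ lies at positive population sizes.

For the IBM (\ref{ibm}) with arbitrary $a,b,c$, we have $q_s=a\Lambda/(c\Xi)$ and $\omega'(0)=|\omega_s'|=a\Lambda$. Also $D(0)=\gamma(b+1)/2$ and $D_s=D(0)+a\Lambda q_s(a+c)/2$. Therefore
\begin{equation}
\tau=\frac{2\pi c\beta}{3a^2\lambda^2}\left[1+\frac{3a^2(a+c)\lambda^2}{2c(b+1)\beta\gamma}\right]^{-1/2}e^{-NS(q_s)+\phi(q_s)}\,[1+O(N^{-1/2})].
\end{equation}
For $a=b=c=1$ all integrals are elementary. Including the first correction, we find
\begin{equation}
\tau=\frac{2\pi\beta}{3\lambda^2}\left[1+\frac{1+8\varepsilon}{3\sqrt{\pi\varepsilon N}}+O(N^{-1})\right]
\exp\left\{N\left[2+\frac{\ln(1+4\varepsilon)}{2\varepsilon}-\frac{2\arctan(2\sqrt\varepsilon)}{\sqrt\varepsilon}\right]\right\}.
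\end{equation}
The common rate $\mu=\gamma$, which is absent from the mean-field equation, drops out of the leading prefactor and acts through $\varepsilon$. The exponent equals $N\int_0^2\ln[(1+2\varepsilon q)/(1+\varepsilon q^2)]\,dq$, which increases with $\varepsilon$ and so decreases with $\gamma$. This accounts for the decrease of the MTE with $\gamma$ observed numerically in Ref.~\cite{Me19}.

For the mating-shortage model (\ref{mating}) with $\bar r=\sigma$ and $K>\theta$, the stable state is $n=K-\theta$. Here $D(0)=D_s=\bar r$ and $\phi(q_s)=0$, so that
\begin{equation}
\tau=\frac{\pi K^{3/2}\theta^{1/2}}{\bar r\,(K-\theta)^2}
\exp\left\{-\int_0^{K-\theta}\ln\Big(\frac nK+\frac\theta{\theta+n}\Big)dn\right\}[1+O(N^{-1/2})].
\end{equation}

Result 1 also covers more degenerate thresholds, such as those produced by cooperation in groups of $j+1$ individuals. Suppose that $\omega(q)=\omega_jq^j+O(q^{j+1})$ with $\omega_j>0$, and that the only positive zero of $\omega$ is a simple stable zero $q_s$. Equations~(\ref{ZI}), (\ref{I0}), and (\ref{Zint}) still hold, with $q_u=0$ and $z_0=1$. Since $S\sim-\omega_jq^{j+1}/[(j+1)D(0)]$ as $q\to0$, Laplace's method gives
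\begin{equation}
\tau\sim\Gamma\Big(\frac{j+2}{j+1}\Big)\left[\frac{(j+1)D(0)}{\omega_j}\right]^{1/(j+1)}N^{j/(j+1)}\,I_0 .
\end{equation}
The prefactor then scales as $N^{(j-1)/(2j+2)}$. For $j\geq2$ it grows with $N$, in contrast to the prefactors of both WKB formulas.

\section{Conclusions}\label{sec:concl}

We have shown that a single-species population with bounded jumps has the same MTE as an explicit single-step process, to any order in $1/N$. The error is uniform in the initial state and in the rate constants. The proof needs no matching at the fixed points. It rests on the simplicity of the root of $F$ and on the signs in the identity (\ref{identity}).

For populations with Allee effect the reduction justifies the multi-step WKB formulas, with relative error $O(1/N)$, and joins them in the single expression (\ref{uniform}). The window $|R_0-1|\lesssim N^{-1/2}$, which those formulas exclude, is described to all orders by Eq.~(\ref{allorders}). Equation~(\ref{main}) also holds where $q_u$ and $q_s$ merge, and where both merge with the extinct state, although we have not simplified the double sum there.

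Our assumptions exclude unbounded litter sizes and models whose per capita birth or death rate vanishes at low density. We have not evaluated the constants in the error bounds. Whether a similar reduction exists for populations with several types of individuals is left open.

\end{document}
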